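\documentclass[11pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
\Large\bf
Dilaton Sum Rule in the Hidden Local Symmetry and
\\
Exclusion of the Vector Manifestation in Large Flavor QCD
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the vector manifestation (VM) of chiral symmetry the ratio
$m_\rho/F_\pi$ vanishes at a critical number of flavors, estimated as
$N_f\simeq5$. I show that this contradicts the dispersive sum rule for
the Weyl anomaly. The contribution of $\rho$ pairs to the sum rule is
obtained in closed form in the hidden local symmetry (HLS). It implies
that the VM requires $64(N_f^2-1)\le 62(N_c^2-1)+11N_cN_f$, that is,
$N_f\le3$ for three colors and $N_f/N_c<1.074$ for large $N_c$. The
critical number predicted by the VM violates this condition for every
$N_c\ge3$. At fixed $N_f$ the bound also follows without the HLS, in any
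scaling limit in which the $\rho$ pole saturates the vector current
correlator.
\end{abstract}

QCD with $N_f$ massless quarks has a weakly coupled infrared fixed point
when $N_f$ is slightly below $\frac{11}{2}N_c$~\cite{BZ}. Chiral
symmetry must therefore be restored at some smaller value
$N_f^{\rm cr}$. This paper concerns the behavior of the vector mesons as
that value is approached from the broken phase.

In Refs.~\cite{HY:letter,HY:matching,HY:VM}, summarized in
Ref.~\cite{Harada}, Harada and Yamawaki studied the question by matching
the hidden local symmetry (HLS) theory~\cite{BKUYY} of the flavor
multiplets $\pi$ and $\rho$ to the operator product expansion of QCD.
They concluded that the HLS gauge coupling $g$ and the parameter $a$
tend to $0$ and $1$, and that
\begin{equation}
\frac{m_\rho^2}{F_\pi^2}\rightarrow0
\quad\mbox{for}\quad
N_f\rightarrow N_f^{\rm cr}=\frac{4N_c}{3}\,(1+\delta)\ .
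\label{VM}
\end{equation}
Here $F_\pi$ is the on-shell decay constant, and $\delta>0$ collects the
$\alpha_s$ and gluon condensate corrections, which give
$N_f^{\rm cr}\simeq5$ for $N_c=3$ (see Ref.~\cite{HY:rep} for general
$N_c$). This is the vector manifestation (VM).

The VM has since been proposed as a source of weakly coupled composite
gauge bosons~\cite{Yamawaki}, and it remains in use~\cite{recent}. Vector
mesons do become light gauge bosons in supersymmetric QCD~\cite{Kom}. On
the other hand, no symmetry forces $m_\rho$ to vanish~\cite{Lee}, and
lattice simulations find little variation of $m_\rho/F_\pi$ up to
$N_f=10$~\cite{lattice}. These observations leave room for the VM close
to the true critical point, and I know of no earlier argument that
excludes it there.

The tool used here is the anomaly coefficient that Cardy~\cite{Cardy}
conjectured to decrease under renormalization. Komargodski and
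Schwimmer~\cite{KS} expressed the decrease as a positive sum rule for
dilaton scattering, and Ref.~\cite{LPR} treated asymptotically free
theories and Nambu-Goldstone (NG) bosons in detail. The known consequence
for the broken phase of QCD is
$N_f^2-1\le62(N_c^2-1)+11N_cN_f$, which for three colors allows
$N_f\le44$. The idea of bounding the anomaly through the production of
massive pairs is taken from Ref.~\cite{KMPS}, where the particles are
scalars. A conjectured thermal count of degrees of freedom was used to
constrain phases in Ref.~\cite{ACS}.

I show that {\it the VM is possible only if}
\begin{equation}
64\,(N_f^2-1)\ \le\ {\cal A}_{\rm UV}\ ,
\qquad
{\cal A}_{\rm UV}=62\,(N_c^2-1)+11N_cN_f\quad\mbox{in QCD}\ ,
\label{main}
\end{equation}
{\it and that this rules out Eq.~(\ref{VM}).} The number $64=62+1+1$ is
what one expects from counting the transverse $\rho$, the longitudinal
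$\rho$ and $\pi$ as free massless fields. That count alone is not a
derivation, because $\rho$ is massive throughout the broken phase and
the low-energy expansion has no range left when $F_\pi=0$. I therefore
work in the broken phase, at energies of order $m_\rho$.

The argument has three parts: (A) the $\rho$-pair contribution below a
finite energy, (B) the bound within the HLS expansion, and (C) the bound
from the current correlator, without the HLS.

\bigskip

I begin with the sum rule. Put the theory in the background metric
$\Omega^2\eta_{\mu\nu}$, where $\Omega=1+\varphi$ and
$\partial^2\varphi=0$, so that the scalar curvature vanishes. Let
${\cal F}(s)$ be the forward $\varphi\varphi$ amplitude. Let ${\cal A}$
be the coefficient of the Euler density in the Weyl anomaly, in units of
its value $1/(5760\pi^2)$ for a real scalar. A Dirac fermion then counts
$11$ and a gauge boson $62$. The result of Ref.~\cite{KS}, in the form of
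Eqs.~(2.33)--(2.36) of Ref.~\cite{LPR}, is
\begin{equation}
{\cal A}_{\rm UV}-{\cal A}_{\rm IR}
=1440\,\pi\int_0^\infty\frac{ds}{s^3}\,{\rm Im}\,{\cal F}(s)\ ,
\qquad
{\rm Im}\,{\cal F}=\frac12\sum_X\int d\Phi_X\,
\bigl|{\cal M}(\varphi\varphi\rightarrow X)\bigr|^2\ .
\label{sumrule}
\end{equation}
The broken phase has $n\equiv N_f^2-1$ NG bosons, so
${\cal A}_{\rm IR}\ge n$. All terms on the right are nonnegative. Hence
{\it no set of final states can contribute more than $nR$}, where
\begin{equation}
R\equiv\frac{{\cal A}_{\rm UV}}{N_f^2-1}-1\ .
\label{R}
\end{equation}

In this background the leading HLS Lagrangian is
\begin{equation}
{\cal L}=\Omega^2F_\pi^2\,{\rm tr}\,[\hat\alpha_{\perp\mu}\hat\alpha_\perp^\mu]
+\Omega^2F_\sigma^2\,{\rm tr}\,[\hat\alpha_{\parallel\mu}\hat\alpha_\parallel^\mu]
-\frac{1}{2g^2}\,{\rm tr}\,[V_{\mu\nu}V^{\mu\nu}]\ .
\label{HLS}
\end{equation}
Here
$\hat\alpha_{\perp,\parallel}^\mu=
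(D^\mu\xi_R\,\xi_R^\dagger\mp D^\mu\xi_L\,\xi_L^\dagger)/2i$,
$\xi_{L,R}=e^{i\sigma/F_\sigma}e^{\mp i\pi/F_\pi}$,
$V_\mu=g\rho_\mu$ and $F_\sigma^2=aF_\pi^2$. The parameters are the
renormalized ones, so quadratic divergences have already been absorbed,
and $m\equiv m_\rho=gF_\sigma$. In the unitary gauge the terms quadratic
in the mesons are, for each of the $n$ flavor components,
\begin{equation}
{\cal L}_2=\frac12\Omega^2(\partial\pi)^2
-\frac14(\partial_\mu\rho_\nu-\partial_\nu\rho_\mu)^2
+\frac12m^2\Omega^2\rho_\mu\rho^\mu\ .
\label{L2}
\end{equation}
Since $\partial^2\Omega=0$, the first term equals
$\frac12[\partial(\Omega\pi)]^2$ up to a total derivative, and no pion
pairs are produced. The coupling to $\rho$ contains neither $g$ nor $a$
at fixed $m$.

The contact graph and the two $\rho$-exchange graphs for
$\varphi(q_1)\varphi(q_2)\rightarrow
\rho(p_3,\epsilon_3)\rho(p_4,\epsilon_4)$
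give the flavor-diagonal amplitude
\begin{equation}
{\cal M}_0=2m^2(1-2y)\,\epsilon_3\!\cdot\!\epsilon_4
-4m^2\left[
\frac{(\epsilon_3\!\cdot\! q_1)(\epsilon_4\!\cdot\! q_2)}{m^2-t}
+\frac{(\epsilon_3\!\cdot\! q_2)(\epsilon_4\!\cdot\! q_1)}{m^2-u}
\right]\ ,
\label{M0}
\end{equation}
where $y=m^2/(m^2-t)+m^2/(m^2-u)$. (Such tree graphs also occur in
dilaton models of dark matter~\cite{DM}.) In the center-of-mass frame
take
\[
q_{1,2}=\omega\,(1,\pm\sin\theta,0,\pm z)\ ,\qquad
p_{3,4}=\omega\,(1,0,0,\pm\beta)\ ,
\]
with $z=\cos\theta$ and $\gamma=\omega/m=(1-\beta^2)^{-1/2}$. Then
$m^2-t=2\omega^2(1-\beta z)$, $m^2-u=2\omega^2(1+\beta z)$ and
$y=(1-\beta^2)/D$, where $D=1-\beta^2z^2$. For the polarizations use
$N=(0,0,1,0)$, $T=(0,1,0,0)$ and $L=\gamma(\beta,0,0,\pm1)$. The products
$\epsilon\cdot q_i$ vanish for $N$. For the other two they form the
matrices
\begin{equation}
U_{3,4}=\omega
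\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}
\begin{pmatrix}-\sin\theta&\sin\theta\\ \beta\mp z&\beta\pm z\end{pmatrix}\ ,
\label{U}
\end{equation}
with rows $T,L$ and columns $q_1,q_2$. The nonzero components of
$h\equiv{\cal M}_0/2m^2$ are
\begin{align}
h_{NN}&=2y-1\ ,&
h_{TT}&=2y-1+\frac{2(1-z^2)}{D}\ ,\nonumber\\
h_{LL}&=-1-\frac{2(\beta^2+z^2)}{D}\ ,&
h_{TL}&=-h_{LT}=-\frac{2z\sin\theta}{\gamma D}\ .
\end{align}
To add their squares, put $Y=Dh_{NN}=1-2\beta^2+\beta^2z^2$. Then
$Dh_{TT}=Y-2z^2+2$ and $Dh_{LL}=Y-2z^2-2$, so that
\[
D^2\sum h^2=Y^2+2(Y-2z^2)^2+8+8z^2(1-z^2)(1-\beta^2)
=3Y^2+8(1+\beta^2z^2)\ .
\]
In terms of $v=\beta z$ this reads
\begin{equation}
\sum h^2=3\,(1-2y)^2+\frac{8\,(1+v^2)}{(1-v^2)^2}\ .
\label{h2}
\end{equation}

A pair of identical particles contributes $\beta/32\pi$ times the angular
average of $\sum|{\cal M}|^2$ to ${\rm Im}\,{\cal F}$. The contribution
of one flavor component with $\sqrt s\le E$ to Eq.~(\ref{sumrule}) is
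therefore
\begin{equation}
\|{\cal M}\|_E^2\equiv45\int_{4m^2}^{E^2}\frac{ds}{s^3}\,\beta
\int_{-1}^{1}\frac{dz}{2}\,\sum|{\cal M}|^2\ .
\label{norm}
\end{equation}
With $ds/s^3=\beta(1-\beta^2)d\beta/8m^4$ and $B=(1-4m^2/E^2)^{1/2}$,
\begin{equation}
\|{\cal M}_0\|_E^2=\frac{45}{2}\int_0^{B}d\beta\,\beta(1-\beta^2)
\int_0^\beta dv\,\sum h^2\ .
\label{norm0}
\end{equation}
The $v$ integral of the second term in Eq.~(\ref{h2}) is
$8\beta/(1-\beta^2)$, so this term yields $60B^3$. The $v$ integral of
$(1-2y)^2$ is $\beta(3-2\beta^2)-2(1-\beta^4)\,{\rm artanh}\,\beta$, and
one integration by parts completes the calculation.

\medskip\noindent
{\bf (A)} {\it At leading order in the HLS, $\rho$ pairs of invariant
mass below $E$ contribute $nW(B)$ to the sum rule, where}
\begin{align}
W(B)&=60B^3+3W_0(B)\ ,\label{W}\\
8W_0(B)&=-75B+215B^3-177B^5+45B^7
+15(1-B^2)^3(5+3B^2)\,{\rm artanh}\,B\ .\nonumber
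\end{align}

\noindent
Being the integral of a square, $W_0$ increases from $W_0(0)=0$ to
$W_0(1)=1$. Thus $W(1)=63$. This is the anomaly of a gauge boson plus a
scalar, which checks both the amplitude and the normalization.

Since $W\ge60B^3$, for $R<60$ the leading-order contribution exceeds the
exact limit $nR$ as soon as
\begin{equation}
E\ \ge\ E_*\equiv\frac{2m_\rho}{\sqrt{1-(R/60)^{2/3}}}\ .
\label{Estar}
\end{equation}
At $E=5m_\rho$, for example, $W>60\,(21/25)^{3/2}>46.19$. Higher orders
must then remove at least the fraction
\begin{equation}
\Delta\equiv1-\frac{R}{46.19}
\label{Delta}
\end{equation}
of the leading term. These statements involve no limit and hold for each
integer $N_f$ in the broken phase. Table~\ref{tab} lists the values for
three colors. For $N_f=5$ the leading order has used up the whole sum rule
before either $\rho$ reaches an energy of $1.55\,m_\rho$, {\it whatever
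the value of $g$}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$N_f$ & ${\cal A}_{\rm UV}$ & $64(N_f^2-1)$ & $R$ & $E_*/m_\rho$ & $\Delta$\\
\hline
3  & 595 & 512  & 73.4 & --   & --\\
4  & 628 & 960  & 40.9 & 4.21 & 11\%\\
5  & 661 & 1536 & 26.5 & 3.09 & 42\%\\
6  & 694 & 2240 & 18.8 & 2.73 & 59\%\\
8  & 760 & 4032 & 11.1 & 2.44 & 76\%\\
10 & 826 & 6336 & 7.3  & 2.31 & 84\%\\
12 & 892 & 9152 & 5.2  & 2.24 & 88\%\\
\hline
\end{tabular}
\end{center}
\caption[]{The two sides of Eq.~(\ref{main}) and the quantities in
Eqs.~(\ref{R}), (\ref{Estar}) and (\ref{Delta}) for $N_c=3$. Each row
applies if that theory breaks chiral symmetry. $E_*$ is rounded up and
$\Delta$ down.}
\label{tab}
\end{table}

\bigskip

I now turn to the VM limit. The sum rule needs unitarity, so the limit
must be taken through theories with integer $N_f$. One may send
$N_c,N_f\rightarrow\infty$ with $N_f/N_c$ tending to its critical value,
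or one may fix $N_f$ and vary another parameter of the theory. In both
cases the quantity that vanishes in the VM is
\begin{equation}
\kappa\equiv\frac{N_f\,m_\rho^2}{(4\pi F_\pi)^2}\ .
\end{equation}
The factor $N_f$ removes the trivial decrease $m_\rho^2/F_\pi^2\sim1/N_c$.

The same $\kappa$ is the parameter of the HLS
expansion~\cite{Georgi,Tanabashi,HY:rep} at momenta of order $m_\rho$. At
fixed $m$ and $a$, a vertex of Eq.~(\ref{HLS}) with $j$ meson legs is
proportional to $F_\pi^{2-j}$, with any number of $\varphi$ legs. A
connected graph with two external mesons and $L$ loops has
$\sum(j-2)=2L$, and its flavor factor is at most of order $N_f^L$. It is
thus of relative order $\kappa^L$, uniformly in $N_f$. By validity of the
HLS expansion I mean the usual assumption that higher-derivative terms,
including those with curvature, follow the same counting, up to
logarithms that do not offset the powers of $\kappa$. The derivation of
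Eq.~(\ref{VM}) itself rests on this expansion.

For $\kappa\rightarrow0$ at fixed $E/m$, the correlation functions of two
$\rho$ fields in the background then tend to those of Eq.~(\ref{L2}). The
width of $\rho$ at nonzero $\kappa$ causes no difficulty. The right-hand
side of Eq.~(\ref{sumrule}) is a sum of squared norms of states created by
the background. Each norm is at least that of the projection on states
made by two smeared $\rho$ fields, and these projections are fixed by the
converging correlation functions. Hence $W(B)\le\liminf R$ for every
$B<1$. Letting $B\rightarrow1$ afterwards gives the second result.

\medskip\noindent
{\bf (B)} {\it Along any sequence of theories in the broken phase for
which the HLS expansion is valid, $\kappa\rightarrow0$, and $a$ has a
finite nonzero limit, one has $\liminf R\ge63$.}

\medskip\noindent
The inequality $R\ge63$ is Eq.~(\ref{main}). For QCD it is equivalent to
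\begin{equation}
N_f\le\frac{11N_c+\sqrt{15993N_c^2+512}}{128}\ ,
\end{equation}
which means $N_f\le3$ for $N_c=3$ and $N_f/N_c<1.074$ for
$N_c\rightarrow\infty$.

The critical number in Eq.~(\ref{VM}) exceeds $4N_c/3$. For
$N_f\ge4N_c/3$,
\begin{equation}
{\cal A}_{\rm UV}\le\frac{345}{8}N_f^2-62<\frac{345}{8}(N_f^2-1)\ ,
\qquad\mbox{so}\qquad R<\frac{337}{8}<46.19\ .
\end{equation}
{\it The VM therefore violates the sum rule at its own critical point,
and pairs with $\sqrt s\le5m_\rho$ are enough to show it.} A larger
critical number, such as the ladder estimate
$N_f^{\rm cr}\simeq4N_c$~\cite{ATW}, only lowers $R$. Within the HLS
expansion $\kappa$ must instead stay away from zero: if the relative
correction to $W$ at $E=5m_\rho$ is at most $K\kappa$, then
$\kappa\ge\Delta/K$. I have not computed $K$, which involves the
higher-order couplings.

\bigskip

One might try to keep the VM by giving up the HLS counting. There could be
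further light states, possibly strongly interacting, or curvature
couplings that become large at the critical point and cancel
${\cal M}_0$. I next show that at fixed $N_f$ neither helps.

Consider a family of unitary theories obeying Eq.~(\ref{sumrule}), with
fixed $N_f$ and ${\cal A}_{\rm UV}$, and with chiral symmetry broken to
${\rm SU}(N_f)_V$ and parity unbroken. Measure momenta in units of $m$,
and assume the following along the family.
\begin{itemize}
\item[(i)] The vector current, multiplied by a suitable constant, is a
field $\rho_\mu^a$ whose two-point function tends to that of a free
vector field of mass $m$.
\item[(ii)] A scaling limit exists. That is, the correlation functions of
$\rho_\mu^a$ and $T_{\mu\nu}$, including those with on-shell insertions of
$\varphi$, converge to the tempered correlation functions of a local
unitary theory with stress tensor $T_{\mu\nu}$. An improvement term, which
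does not couple to the background, may first be removed from $T_{\mu\nu}$.
\end{itemize}
Condition (i) is what the VM asserts about the vector correlator. The pole
$F_\sigma^2/(m^2+Q^2)$ is of order $1/g^2$ and outgrows the continuum.

\medskip\noindent
{\bf (C)} {\it Under conditions (i) and (ii) the limiting amplitude
${\cal M}(\varphi\varphi\rightarrow\rho\rho)$ is exactly ${\cal M}_0$, and
$64(N_f^2-1)\le{\cal A}_{\rm UV}$.}

\medskip
The derivation uses two known results. The Jost-Schroer
theorem~\cite{SW} states that a local field with a free massive two-point
function is free. The averaged null energy condition
(ANEC)~\cite{ANEC} states that the integral of
$T_{\ell\ell}=T_{\mu\nu}\ell^\mu\ell^\nu$ along a complete null line with
tangent $\ell$ is a nonnegative operator. Its use to constrain couplings of
the stress tensor follows Ref.~\cite{HM}. The projection argument given
above shows that the limiting amplitude satisfies
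\begin{equation}
\|{\cal M}\|_\infty^2\le R\ ,
\label{finite}
\end{equation}
so it suffices to prove ${\cal M}={\cal M}_0$ in the limiting theory. This
takes four steps.

First, $\rho$ is free by (i) and the Jost-Schroer theorem. Let
$b^\dagger(p,\epsilon)$ be its creation operator. For a local operator $O$,
the commutator $[\rho_\mu(x),O(0)]$ solves the Klein-Gordon equation and
vanishes for spacelike $x$. Its Cauchy data at $x^0=0$ are thus finite sums
of derivatives of $\delta^3(\vec x)$. It follows that {\it
$[O(0),b^\dagger(p,\epsilon)]$ is a polynomial in $p$}, linear in
$\epsilon$, with local operators as coefficients. The commutator with $b$
is given, up to a sign, by the same polynomial at $-p$.

Second, {\it an on-shell $\varphi$ couples to $\rho$ only as in
Eq.~(\ref{L2})}. Choose a null vector $\ell$ and transverse coordinates
$x_\perp$, and define
\[
{\cal E}(k)=\int d^2x_\perp\,e^{ik\cdot x_\perp}\int d\lambda\;
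T_{\ell\ell}(\lambda\ell+x_\perp)\ .
\]
Then ${\cal E}(0)$ is the light-front momentum $P^+=\ell\cdot P$. The ANEC
and the Schwarz inequality give
\begin{equation}
\bigl|\langle\Psi|{\cal E}(k)|\psi\rangle\bigr|^2\le
\langle\Psi|P^+|\Psi\rangle\,\langle\psi|P^+|\psi\rangle\ .
\label{CS}
\end{equation}
In particular ${\cal E}(k)|0\rangle=0$, so
${\cal E}(k)b^\dagger|0\rangle=[{\cal E}(k),b^\dagger]|0\rangle$.

Let $\psi$ be a one-$\rho$ wave packet of definite light-front helicity.
Let $\psi_k$ be the same packet with $p_\perp$ shifted so as to compensate
the momentum supplied by ${\cal E}(k)$. At fixed $p^+$, both $p^-$ and the
polarization vectors are polynomials in $p_\perp$. By the first step,
$\langle\Psi|{\cal E}(k)|\psi_k\rangle$ is then a polynomial in $k$ for any
fixed $\Psi$. The bound (\ref{CS}) on it does not depend on $k$. The
polynomial is therefore constant, and equals
$\langle\Psi|P^+|\psi\rangle$.

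The stress tensor $T^{(0)}_{\mu\nu}$ of the free vector fields in
Eq.~(\ref{L2}) gives the same value, since
$\langle p'|T^{(0)}_{\ell\ell}|p\rangle=2(p^+)^2$ times the unit matrix in
helicity when $p'^+=p^+$. For any state $X$ of nonzero momentum $p+q$, the
tensor
\[
G_{\mu\nu}=\langle X|\,[\,T_{\mu\nu}(0)-T^{(0)}_{\mu\nu}(0),\,
b^\dagger(p,\epsilon)\,]\,|0\rangle
\]
thus obeys $G_{\ell\ell}=0$ whenever $\ell\cdot q=0$. It also obeys
$q^\mu G_{\mu\nu}=0$. For spacelike $q$ the space orthogonal to $q$ is
Lorentzian, and a symmetric form that vanishes on its null cone is
proportional to its metric. Hence
\begin{equation}
3q^2G_{\mu\nu}=(q^2\eta_{\mu\nu}-q_\mu q_\nu)\,G^\alpha{}_\alpha\ .
\end{equation}
At fixed $X$ both sides are polynomials in $p$, and $q$ is spacelike on an
open part of the mass shell. The identity therefore holds on the whole
complex mass shell. At $q^2=0$ with $q\neq0$ it gives
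$G^\alpha{}_\alpha=0$. Since $\varphi$ couples at first order to
$\Theta=T^\alpha{}_\alpha$, this is the claim.

Third, {\it ${\cal M}-{\cal M}_0$ is a polynomial}. The amplitude is the
vacuum expectation value of the double commutator of $b_3$ and $b_4$ with
the second-order response to $\varphi$. That response is the time-ordered
product of two $\Theta$'s plus a local term. By the first step, local terms
give polynomials. If both commutators act on the same $\Theta$, a
polynomial multiplies a two-point function taken at $q_i^2=0$, and the
result is again a polynomial. If they act on different $\Theta$'s,
polynomials multiply two-point functions of local operators at squared
momentum $t$ or $u$. By the spectral representation these terms are fixed,
up to polynomials, by their poles and discontinuities. Those are sums over
$X$ of products of two on-shell $\varphi\rho X$ vertices, which by the
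second step are the vertices of Eq.~(\ref{L2}). All singularities thus
cancel in the difference. Lorentz invariance and parity leave
\begin{equation}
{\cal M}-{\cal M}_0=C_0\,\epsilon_3\!\cdot\!\epsilon_4
+\sum_{i,j=1}^2C_{ij}\,(\epsilon_3\!\cdot\! q_i)(\epsilon_4\!\cdot\! q_j)\ ,
\label{poly}
\end{equation}
where $C_0$ and $C_{ij}$ are polynomials in $s$ and $t$.

Fourth, {\it this polynomial vanishes}. By Eqs.~(\ref{W}) and
(\ref{finite}) it has a finite norm (\ref{norm}) for $E=\infty$. Each of
its polarization components has an expansion in descending powers of
$\omega$ at fixed angle. A leading term of order $\omega^2$ or higher would
make the norm diverge, so every component is $o(\omega^2)$. The $NN$
component is $-C_0$, so $C_0$ is a constant. The components with indices
$T,L$ form the matrix
\[
U_3\,C\,U_4^{\rm T}+C_0\;{\rm diag}\bigl(-1,\ \gamma^2(1+\beta^2)\bigr)\ .
\]
The last factor in Eq.~(\ref{U}) has determinant $-2\beta\sin\theta$, so
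its inverse is bounded as $\omega\rightarrow\infty$ for $0<\theta<\pi$.
Solving for $C$ gives $C_{ij}\rightarrow0$ at every such angle, and
polynomials with this property are zero. The $LL$ component is now
$C_0\gamma^2(1+\beta^2)$, which is $o(\omega^2)$ only if $C_0=0$. Thus
${\cal M}={\cal M}_0$, and Eq.~(\ref{finite}) becomes $63\le R$. This
proves (C).

As an application, take three colors with $N_f$ massless quarks and one
further quark of adjustable mass. This is a unitary interpolation between
$N_f$ and $N_f+1$ flavors, with ${\cal A}_{\rm UV}=529+33N_f$. The VM is
excluded along it for all $N_f\ge4$. For $N_f\ge5$ it is excluded with any
number of massive quarks allowed by asymptotic freedom, because then
${\cal A}_{\rm UV}\le1024<1536$.

\bigskip

I close with the scope of these results. They do not locate
$N_f^{\rm cr}$, and they allow $m_\rho$ and $F_\pi$ to vanish together
with a finite ratio. They do not conflict with the phenomenology of the
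Wilsonian matching for $N_f=N_c=3$, where Eq.~(\ref{main}) is satisfied.
What fails is the extrapolation to $g=0$ at large $N_f$. The sum rule also
requires a Lorentz invariant vacuum, so it does not decide whether the VM
occurs in hot or dense matter~\cite{matter}.

\begin{thebibliography}{99}

\bibitem{BZ}
T.~Banks and A.~Zaks, Nucl. Phys. B {\bf 196}, 189 (1982).

\bibitem{HY:letter}
M.~Harada and K.~Yamawaki, Phys. Rev. Lett. {\bf 83}, 3374 (1999).

\bibitem{HY:matching}
M.~Harada and K.~Yamawaki, Phys. Rev. D {\bf 64}, 014023 (2001).

\bibitem{HY:VM}
M.~Harada and K.~Yamawaki, Phys. Rev. Lett. {\bf 86}, 757 (2001).

\bibitem{Harada}
M.~Harada, ``Chiral Perturbation in the Hidden Local Symmetry and Vector
Manifestation of Chiral Symmetry,'' talk at PASCOS 2001, DPNU-01-10.

\bibitem{BKUYY}
M.~Bando, T.~Kugo, S.~Uehara, K.~Yamawaki and T.~Yanagida,
Phys. Rev. Lett. {\bf 54}, 1215 (1985).

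\bibitem{HY:rep}
M.~Harada and K.~Yamawaki, Phys. Rept. {\bf 381}, 1 (2003).

\bibitem{Yamawaki}
K.~Yamawaki, arXiv:0907.5277.

\bibitem{recent}
``Reconstructing Hidden Local Symmetry within the
Fr\"ohlich-Morchio-Strocchi Framework,'' arXiv:2612.44144;
F.~Lin and X.~Wang, arXiv:2612.44158.

\bibitem{Kom}
Z.~Komargodski, JHEP {\bf 02}, 019 (2011).

\bibitem{Lee}
S.~H.~Lee, arXiv:2610.34061.

\bibitem{lattice}
D.~Nogradi and L.~Szikszai, arXiv:1905.01909;
A.~Yu.~Kotov, D.~Nogradi, K.~K.~Szabo and L.~Szikszai, arXiv:2107.05996.
For the $\rho\pi\pi$ coupling at $N_f=8$ see Y.~Aoki {\it et al.},
arXiv:2609.35371.

\bibitem{Cardy}
J.~L.~Cardy, Phys. Lett. B {\bf 215}, 749 (1988).

\bibitem{KS}
Z.~Komargodski and A.~Schwimmer, JHEP {\bf 12}, 099 (2011).

\bibitem{LPR}
M.~A.~Luty, J.~Polchinski and R.~Rattazzi, JHEP {\bf 01}, 152 (2013),
arXiv:1204.5221.

\bibitem{KMPS}
D.~Karateev, J.~Marucha, J.~Penedones and B.~Sahoo, arXiv:2204.01786.

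\bibitem{ACS}
T.~Appelquist, A.~G.~Cohen and M.~Schmaltz,
Phys. Rev. D {\bf 60}, 045003 (1999).

\bibitem{DM}
B.~Fuks {\it et al.}, arXiv:2007.08546.

\bibitem{Georgi}
H.~Georgi, Phys. Rev. Lett. {\bf 63}, 1917 (1989);
Nucl. Phys. B {\bf 331}, 311 (1990).

\bibitem{Tanabashi}
M.~Tanabashi, Phys. Lett. B {\bf 316}, 534 (1993).

\bibitem{ATW}
T.~Appelquist, J.~Terning and L.~C.~R.~Wijewardhana,
Phys. Rev. Lett. {\bf 77}, 1214 (1996).

\bibitem{SW}
R.~F.~Streater and A.~S.~Wightman, {\it PCT, Spin and Statistics, and All
That} (Benjamin, New York, 1964), Chap.~4. The proof given there for a
scalar applies to the components of a massive vector field.

\bibitem{ANEC}
T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang,
JHEP {\bf 09}, 038 (2016);
T.~Hartman, S.~Kundu and A.~Tajdini, JHEP {\bf 07}, 066 (2017).

\bibitem{HM}
D.~M.~Hofman and J.~Maldacena, JHEP {\bf 05}, 012 (2008).

\bibitem{matter}
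M.~Harada and C.~Sasaki, Phys. Lett. B {\bf 537}, 280 (2002);
M.~Harada, Y.~Kim and M.~Rho, Phys. Rev. D {\bf 66}, 016003 (2002).

\end{thebibliography}

\end{document}
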